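\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Nb}{\overline{\mathbb N}}
\newcommand{\Sch}{\mathcal S}
\newcommand{\U}{\mathcal U}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of the theorem on shellable sets]
{A short proof of the Lopez-Abad--Tradacete theorem on shellable
weakly compact sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lopez-Abad and Tradacete proved that a weakly compact subset of $C[0,1]$ of
finite Cantor--Bendixson rank is covered by an operator image of the unit ball
of a reflexive Banach lattice, and that this can fail for a set homeomorphic to
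$\omega^\omega+1$. We give short proofs of both statements. The counterexample
comes from changing the signs in a sum of almost disjoint vectors. The argument
also gives the best constant at each finite rank.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of W.~Davis, T.~Figiel, W.~Johnson and A.~Pe\l czy\'nski
\cite{DFJP}, any weakly compact subset $K$ of a Banach space $X$ satisfies
$K\subseteq T(B_E)$ for some reflexive space $E$ and some operator $T:E\to X$.
When $E$ can be chosen to be a Banach lattice, $K$ is said to be shellable by
reflexive Banach lattices, which we shorten to \emph{shellable}. C.~Aliprantis
and O.~Burkinshaw \cite{AB} gave conditions under which the construction of
\cite{DFJP} produces a lattice. M.~Talagrand \cite{T} then found a countable
weakly compact subset of $C[0,1]$ which is not shellable, and asked for the
least ordinal homeomorphic to such a set.

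J.~Lopez-Abad and P.~Tradacete \cite{LAT} showed that the answer is
$\omega^\omega+1$. The purpose of this note is to give a simpler proof of their
result, which consists of a lower bound (Theorem~\ref{lower}) and an upper bound
(Theorem~\ref{upper}).

The lower bound is the easier half. As in \cite{LAT}, it is obtained from
\cite{DFJP} by duality. In place of the isomorphism between $C(K)$ and $c_0$, we
use the observation that a set of finite rank is contained in a finite sum of
weakly null sequences.

The main simplification is in the upper bound. We keep two ideas from the
earlier work: Talagrand's functions that count incidences modulo $2$, in the
form given to them in \cite{LAT}, and the averages over products of Schreier
sets used in \cite{LAT} to make certain increments small in $L_1$. The proof in
\cite{LAT} goes on to strengthen a proposition of Talagrand on bounded sequences
in $E^*$, and uses it in an induction on integrals over level sets of
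functionals. None of this is needed. Increments which are small in $L_1$ are
almost disjoint, by the familiar principle of M.~Kadec and A.~Pe\l czy\'nski
\cite{KP} (see also \cite{DOT}). Their signs can therefore be changed with almost
no increase in norm, and one evaluation of the alternating sum ends the proof.
We also dispense with the iterated Schreier family, the extraction of weakly
convergent trees, and complemented embeddings into $C[0,1]$.

\section{Preliminaries}

Banach spaces are real, operators are bounded and linear, $B_X$ is the closed
unit ball of $X$, and $\N=\{1,2,\dots\}$. General references are \cite{AK,LT}.
We fix a non-principal ultrafilter $\U$ on $\N$. In a reflexive space every
bounded sequence has a weak limit along $\U$.

A separable reflexive Banach lattice $E$ is order continuous and has a weak unit.
By \cite[Theorem~1.b.14]{LT}, it can thus be regarded as an ideal of $L_1(\mu)$,
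with continuous inclusion, for some probability measure $\mu$. This has two
standard consequences.
\begin{enumerate}
\item[(E1)] Bounded subsets of $E$ are uniformly integrable.
\item[(E2)] Given $u\in E$ and $\eps>0$, we have
$\big\||u|\wedge|w|\big\|_E<\eps$ for all $w\in E$ with $\|w\|_1$ small enough.
\end{enumerate}
The first is the Dunford--Pettis theorem, since $B_E$ is weakly compact in
$L_1(\mu)$. For the second, if $\|w_m\|_1\le2^{-m}$ for all $m$, then the elements
$\sup_{j\ge m}|u|\wedge|w_j|$ of $E$ decrease to $0$ almost everywhere, and hence
in the norm of $E$.

We write $K'$ for the set of non-isolated points of a compact space $K$, and
$K^{(\alpha)}$ for the iterated derived sets. Thus $K$ has finite
Cantor--Bendixson rank when $K^{(n)}=\emptyset$ for some $n\in\N$. By the
Mazurkiewicz--Sierpi\'nski theorem \cite{MS}, a countable compact Hausdorff space
for which $K^{(\alpha)}$ is a single point, with $\alpha\ge1$, is homeomorphic to
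$\omega^\alpha+1$.

\begin{definition}
For a subset $A$ of a Banach space $X$, let $\lambda(A)$ be the infimum of $\|T\|$
over all reflexive Banach lattices $E$ and all operators $T:E\to X$ with
$A\subseteq T(B_E)$. So $A$ is shellable exactly when $\lambda(A)<\infty$.
\end{definition}

Clearly $\lambda$ is monotone and positively homogeneous. The operator
$(x_1,x_2)\mapsto T_1x_1+T_2x_2$ on $E_1\oplus_\infty E_2$ shows that
$\lambda(A_1+A_2)\le\lambda(A_1)+\lambda(A_2)$.

We need the following case of \cite[Lemma~1]{DFJP}; see also \cite{AB}. A subset
of $c_0$ is \emph{solid} if it is stable under coordinatewise multiplication by
elements of $[-1,1]^\N$.

\begin{theorem}\label{dfjp}
If $W\subseteq c_0$ is convex, solid and relatively weakly compact, then
$W\subseteq B_F$ for some reflexive Banach lattice of sequences $F$ which is
continuously included in $c_0$.
\end{theorem}

\section{Main results}

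\subsection{Lower bound}
Every compact ordinal smaller than $\omega^\omega+1$ has finite rank, so the lower
bound is contained in the next statement.

\begin{theorem}\label{lower}
Let $X$ be a separable Banach space, let $n\ge0$, and let $K\subseteq B_X$ be weakly
compact with $K^{(n+1)}=\emptyset$. Then $\lambda(K)\le2n+1$. In particular, all
weakly compact subsets of $C[0,1]$ of finite rank are shellable.
\end{theorem}

\begin{proof}
We first show that
\begin{equation}\label{null}
\lambda(\{0,z_1,z_2,\dots\})\le1
\quad\text{for every weakly null sequence $(z_j)$ in $B_X$.}
\end{equation}
The set
\[
V=\big\{(\theta_j\,x^*(z_j))_j : x^*\in B_{X^*},\ \theta\in[-1,1]^\N\big\}
\subseteq B_{c_0}
\]
is solid. It is compact for coordinatewise convergence by Alaoglu's theorem, and
hence weakly compact. By Krein's theorem, Theorem~\ref{dfjp} applies to its
convex hull and gives a reflexive lattice $F$ with $V\subseteq B_F$. Passing to the
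equivalent lattice norm $\max\{\|\cdot\|_F,\|\cdot\|_\infty\}$, we may also assume
that the coordinate functionals $e_j^*$ lie in $B_{F^*}$. They separate the points
of the reflexive space $F$, so their span is dense in $F^*$. For finitely supported
$(a_j)$,
\[
\Big\|\sum_j a_jz_j\Big\|=\sup_{x^*\in B_{X^*}}\sum_j a_jx^*(z_j)
\le\Big\|\sum_j a_je_j^*\Big\|_{F^*}.
\]
Thus $e_j^*\mapsto z_j$ extends to a contraction $F^*\to X$, which proves
\eqref{null}.

We now use induction on $n$. If $K$ is finite, as it is when $n=0$, then
\eqref{null} applies. Otherwise $K$ has infinitely many isolated points, since
these are dense in $K$. Let $d$ be a metric for the weak topology of $K$. For each
$\delta>0$ the set $\{x\in K:d(x,K')\ge\delta\}$ is compact and discrete, hence
finite. We can therefore list $K\setminus K'$ as a sequence $(x_j)$ and choose
$p_j\in K'$ with $d(x_j,p_j)\to0$. Each $x^*\in X^*$ is uniformly continuous on
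$(K,d)$, so $z_j=(x_j-p_j)/2$ is a weakly null sequence in $B_X$. As
$K\subseteq K'+2\{0,z_1,z_2,\dots\}$, we obtain
$\lambda(K)\le\lambda(K')+2\le2n+1$.
\end{proof}

\subsection{Upper bound}

\begin{theorem}\label{upper}
Some weakly compact subset of $C[0,1]$ homeomorphic to $\omega^\omega+1$ fails to
be shellable.
\end{theorem}

The Schreier family $\Sch$ consists of the empty set and the finite sets
$A\subseteq\N$ with $\#A\le\min A$. It is a countable compact subset of
$\{0,1\}^\N$. We begin by showing that an average over a suitable Schreier set is
almost disjoint from a prescribed vector. The proof is the usual truncation
argument for W.~Szlenk's theorem \cite{Sz} that $L_1$ has the weak Banach--Saks
property, shortened because only one average is required.

\begin{lemma}\label{average}
Let $E$ be a separable reflexive Banach lattice, and let $(w_r)$ be a bounded
sequence in $E$ tending weakly to $0$ along $\U$. For every $u\in E$ and $\eps>0$
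there is a nonempty $A\in\Sch$ such that $w_A=\frac1{\#A}\sum_{r\in A}w_r$ satisfies
$\big\||u|\wedge|w_A|\big\|<\eps$.
\end{lemma}

\begin{proof}
By (E2) it suffices to make $\|w_A\|_1$ arbitrarily small. Fix $\delta>0$. By (E1)
there are a constant $c$ and functions $v_r$ with $|v_r|\le c$ and
$\|v_r-w_r\|_1\le\delta$. Let $v$ be the weak limit of $(v_r)$ in $L_2(\mu)$ along
$\U$. It is also the weak limit of $(v_r-w_r)$ in $L_1(\mu)$, so $\|v\|_1\le\delta$.
Hence the functions $h_r=v_r-v$ satisfy $\|h_r\|_2\le2c$ and
$\|w_r-h_r\|_1\le2\delta$, and tend weakly to $0$ in $L_2(\mu)$ along $\U$. Given
$N\in\N$, choose successively $N\le r_1<\dots<r_N$ with
$|\int h_{r_i}h_{r_j}\,d\mu|\le1/N$ for $i<j$. Then $A=\{r_1,\dots,r_N\}\in\Sch$, and
for large $N$
\[
\|w_A\|_1\le2\delta+\Big\|\frac1N\sum_{r\in A}h_r\Big\|_2
\le2\delta+\sqrt{\frac{4c^2+1}{N}}<3\delta.\qedhere
\]
\end{proof}

\begin{definition}
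Let $\Nb=\N\cup\{\infty\}$ be the one-point compactification of $\N$, and let
$n\in\N$. For $s=(r_1,\dots,r_n)\in\Nb^n$ and $t=(A_1,\dots,A_n)$ in the Cartesian
power $\Sch^n$, put
\[
f_s(t)=(-1)^{\#\{i\le n\,:\,r_i\in A_i\}},
\qquad K_n=\{f_s:s\in\Nb^n\}\subseteq C(\Sch^n).
\]
\end{definition}

Since each $A_i$ is finite, $f_s(t)$ is continuous in $s$ as well as in $t$. By
dominated convergence, $s\mapsto f_s$ is continuous for the weak topology. It is
one-to-one, as one sees by taking one $A_i$ to be a singleton and the others empty.
So $K_n$ is weakly compact and homeomorphic to $\Nb^n$. In particular $K_n^{(n)}$ is
a single point, because the $j$-th derived set of $\Nb^n$ consists of the points
with at least $j$ infinite coordinates.

\begin{proposition}\label{signs}
Let $E$ be a reflexive Banach lattice. Suppose that $x_s\in B_E$ and $x_t^*\in E^*$
satisfy $x_t^*(x_s)=f_s(t)$ for all $s\in\N^n$ and $t\in\Sch^n$. Then
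$\sup_t\|x_t^*\|\ge2n+1$.
\end{proposition}

\begin{proof}
Restricting to the closed sublattice generated by the $x_s$, we may assume that $E$
is separable. For $k=n-1,\dots,0$ and $s\in\N^k$, let $x_s\in B_E$ be the weak limit
of $(x_{(s,r)})_r$ along $\U$. Since finite sets do not belong to $\U$, for all
$0\le k\le n$ and $t=(A_1,\dots,A_n)\in\Sch^n$ we have
\begin{equation}\label{pairing}
x_t^*(x_{(r_1,\dots,r_k)})=(-1)^{\#\{i\le k\,:\,r_i\in A_i\}}.
\end{equation}

Fix $\eps>0$. We choose nonempty sets $A_1,\dots,A_n\in\Sch$ one at a time, writing
$y_k\in B_E$ for the average of $x_s$ over $s\in A_1\times\dots\times A_k$, with
$y_0=x_\emptyset$, and $d_k=y_k-y_{k-1}$. Once $A_1,\dots,A_{k-1}$ are chosen, let
$w_r$ be the average of $x_{(s,r)}-x_s$ over $s\in A_1\times\dots\times A_{k-1}$. Then
$w_r\to0$ weakly along $\U$, and $d_k=w_{A_k}$ for any choice of $A_k$.
Lemma~\ref{average} thus provides $A_k$ for which
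\[
u_k=|y_{k-1}|\wedge|d_k|\quad\text{has norm less than }\eps.
\]

In any vector lattice,
$|a|+|b|=\big||a|-|b|\big|+2(|a|\wedge|b|)\le|a+b|+2(|a|\wedge|b|)$. Hence
$|d_k|\le|y_k|-|y_{k-1}|+2u_k$. Adding these inequalities, we see that the
alternating sum $z=y_0+\sum_{k=1}^n(-1)^kd_k$ satisfies
\[
|z|\le|y_0|+\sum_{k=1}^n|d_k|\le|y_n|+2\sum_{k=1}^nu_k,
\]
and so $\|z\|\le1+2n\eps$.

Now let $t=(A_1,\dots,A_n)$ be formed by the chosen sets. By \eqref{pairing},
$x_t^*(y_k)=(-1)^k$. Therefore $x_t^*(d_k)=2(-1)^k$ and $x_t^*(z)=2n+1$. It follows
that $\|x_t^*\|\ge(2n+1)/(1+2n\eps)$, and $\eps$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Let $L$ be the one-point compactification of the disjoint union of the spaces
$\Sch^n$, $n\in\N$. Extending functions by zero, regard each $K_n$ as a subset of
$C(L)$. By the Banach--Mazur theorem, regard the separable space $C(L)$
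isometrically as a subspace of $C[0,1]$. Put
\[
K=\{0\}\cup\bigcup_{n\in\N}n^{-1/2}K_n .
\]
The pieces $n^{-1/2}K_n$ are countable and weakly compact, and tend to $0$ in norm,
so $K$ is countable and weakly compact. The $n$-th piece is open in $K$, being the
set of members of $K$ which do not vanish at a given point of $\Sch^n$. Hence
$K^{(j)}=\{0\}\cup\bigcup_{n\ge j}n^{-1/2}K_n^{(j)}$ for $j\in\N$, and
$K^{(\omega)}=\{0\}$. So $K$ is homeomorphic to $\omega^\omega+1$.

Let $E$ be a reflexive Banach lattice and $T:E\to C[0,1]$ an operator with
$K_n\subseteq T(B_E)$. For $s\in\N^n$ choose $x_s\in B_E$ with $Tx_s=f_s$. For
$t\in\Sch^n$ extend evaluation at $t$ to a functional $\nu_t$ of norm one on $C[0,1]$.
Proposition~\ref{signs}, with $x_t^*=T^*\nu_t$, gives $\|T\|\ge2n+1$. Consequently
\[
\lambda(K)\ge\frac{\lambda(K_n)}{\sqrt n}\ge\frac{2n+1}{\sqrt n}
\qquad\text{for every }n,
\]
and $K$ is not shellable.
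\end{proof}

We close with three comments. First, the last proof and Theorem~\ref{lower} together
give $\lambda(K_n)=2n+1$, so the constant in Theorem~\ref{lower} is optimal. The same
number is the Banach--Mazur distance between $c_0$ and $C(\omega^n+1)$, computed by
L.~Candido and E.~M.~Galego \cite{CG}.

Second, like the example in \cite{LAT}, the set $K$ lies in $C(\omega^{\omega^2}+1)$.
Indeed, $\Sch$ is homeomorphic to $\omega^\omega+1$, and the Cantor--Bendixson height
of a point in a finite product is the natural sum of the heights of its coordinates.
So the largest height in $\Sch^n$ is $\omega\cdot n$, and $L^{(\omega^2)}$ is a single
point.

Third, the proof can be transposed. Suppose that $E$ is a reflexive Banach lattice
and that $T:E\to C(\Nb^n)$ maps $y_t\in B_E$ to the function $s\mapsto f_s(t)$, for
each $t\in\Sch^n$. Proposition~\ref{signs}, applied in the lattice $E^*$ to the
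vectors $T^*\delta_s/\|T\|$ and the functionals $\|T\|y_t$, again gives
$\|T\|\ge2n+1$. Scaling and joining these sets of functions as above yields a
non-shellable weakly compact subset of $C(\omega^\omega+1)$. This is the counterpart
of Talagrand's original example, as it is described in \cite{LAT}.

\end{document}
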